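\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\we}{\sim_{\AA^1}}
\renewcommand{\setminus}{\smallsetminus}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\begin{document}
\title{$\AA^1$-contractibility of Koras-Russell fibrations in all dimensions}
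\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth varieties of any dimension that fiber over the affine line with $\AA^1$-contractible generic fiber, over an algebraically closed field of characteristic zero. If the closed fibers are unibranch in codimension one, and in several other cases, such a variety is $\AA^1$-contractible exactly when its motive is trivial. It follows that every acyclic smooth complex affine $3$-fold fibered in planes over the line is $\AA^1$-contractible. We also classify the $\AA^1$-contractible Koras-Russell hypersurfaces of Brieskorn-Pham type, and compute the unstable homotopy type of smooth hypersurfaces $s(x)z=R(x,y_1,\dots,y_d)$ with nonempty reduced fibers.
\end{abstract}
\maketitle

\section{Introduction}

Let $\X$ be a smooth variety over an algebraically closed field $F$ of characteristic zero. If $\X$ is $\AA^1$-contractible, then its Voevodsky motive $M(\X)$ is $\ZZ$. The converse fails already for surfaces: the tom Dieck-Petrie surfaces have trivial motive and are not $\AA^1$-connected \cite{CR}, \cite{ADO}. Motives can often be computed by cutting a variety into pieces, so one would like to know natural classes of varieties for which the converse holds.

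The test cases are the smooth hypersurfaces
\begin{equation}\label{eq:hyp}
\X(s,R):=\{s(x)z=R(x,y_1,\dots,y_d)\}\subset\AA^{d+2},\qquad s\neq0,
\end{equation}
fibered over $\AA^1$ by $x$. The fiber over a zero $a$ of $s$ is $C_a\times\AA^1$, where $C_a:=\{R(a,y)=0\}\subset\AA^d$. Dubouloz, Pauli and {\O}stv{\ae}r call \eqref{eq:hyp} a \emph{Koras-Russell fiber bundle} when $d=2$ and each $C_a$ is an integral rational unibranch curve with one place at infinity. Their main theorem says that $\X(s,R)\wedge S^1$ is then $\AA^1$-contractible \cite{DPO}. We remove the suspension, the restriction on the dimension and the special form of the equation, and we prove a converse.

\begin{defn}
A \emph{Koras-Russell fibration} is a morphism $\rho:\X\to\AA^1$ from a smooth variety whose generic fiber is $\AA^1$-contractible over $F(x)$.
\end{defn}

We use two notions for the closed fibers. Let $E$ be a scheme of pure dimension $m$. We call $E$ a \emph{motivic cell} if its fundamental class $\ZZ(m)[2m]\to M^c(E)$ is an isomorphism, where $M^c$ is the motive with compact support. A prime divisor of $E_{\mathrm{red}}$ is \emph{multibranch} if its general closed point has more than one preimage in the normalization. We call $E$ \emph{tame} if each multibranch divisor has a nonempty open subset that misses the other multibranch divisors and is a product of open subsets of $\AA^1$. Normal schemes are tame, as are all schemes that are unibranch in codimension one, since they have no multibranch divisors.

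\begin{theorem}\label{thm:main}
Let $\rho:\X\to\AA^1$ be a Koras-Russell fibration. Assume one of the following:
\begin{itemize}
\item[(a)] the closed fibers of $\rho$ are tame;
\item[(b)] $\X$ is affine of dimension at most $3$, or a hypersurface \eqref{eq:hyp} of dimension at most $4$ with $\rho=x$;
\item[(c)] $\X=\{x^nz=f(y_1,\dots,y_d)+x\}$ with $n\ge2$, $f$ any nonconstant polynomial, and $\rho=x$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(1)] $\X$ is $\AA^1$-contractible;
\item[(2)] some finite $\PP^1$-suspension of $\X$ is $\AA^1$-contractible;
\item[(3)] $M(\X)\cong\ZZ$;
\item[(4)] every closed fiber of $\rho$ is a motivic cell.
\end{itemize}
Without any of (a)--(c), conditions (2)--(4) are still equivalent, and they imply that $\X$ is $\AA^1$-connected and $\X\wedge S^1\we\ast$.
\end{theorem}

In particular, the Koras-Russell fiber bundles and the iterated Koras-Russell $3$-folds of \cite{DPO} are $\AA^1$-contractible (Corollary \ref{cor:examples}). Over $\CC$ they belong to a class for which the criterion is purely topological.

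\begin{theorem}\label{thm:three}
Let $\X$ be a smooth complex affine $3$-fold with a morphism to $\AA^1$ whose general fibers are isomorphic to $\AA^2$. Then $\X$ is $\AA^1$-contractible if and only if $\widetilde H_*(\X(\CC),\ZZ)=0$.
\end{theorem}

For $d\ge3$, integers $n,\alpha_i\ge2$ and a polynomial $p$ with $p(0,\dots,0)\neq0$, consider the smooth $(d+1)$-fold
\begin{equation}\label{eq:BP}
\Y(n,\alpha_i,p):=\{x^nz=y_1^{\alpha_1}+\dots+y_d^{\alpha_d}+xp(x,y_1,\dots,y_d)\}.
\end{equation}
For $d=3$ and pairwise coprime exponents, \cite{DPO} proves \emph{stable} $\AA^1$-contractibility if $\alpha_3\equiv1\bmod\alpha_1\alpha_2$ or if the exponents are $2,3,5$. To state the complete answer, recall that Brieskorn's graph has vertices $1,\dots,d$ and an edge between $i\ne j$ whenever $\gcd(\alpha_i,\alpha_j)>1$.

\begin{theorem}\label{thm:BP}
The variety $\Y(n,\alpha_i,p)$ is $\AA^1$-contractible if and only if Brieskorn's graph has an isolated vertex and another connected component $K$ of odd cardinality such that $\gcd(\alpha_i,\alpha_j)=2$ for all distinct $i,j\in K$. For $d=3$ this means that the exponents are pairwise coprime.
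\end{theorem}

We can also identify the homotopy type of \eqref{eq:hyp} when it is not contractible.

\begin{theorem}\label{thm:type}
Suppose $\X(s,R)$ is a smooth variety and each scheme $C_a$ has a smooth point. Put $U=\{s\ne0\}\subset\AA^1$. Let $H$ be the smooth locus of $\{R=0\}\subset\AA^{d+1}$, and let $H_U$ be its part over $U$. Then
\[
\X(s,R)\we\operatorname{hocolim}(U\leftarrow H_U\to H).
\]
In particular, for $n\geq2$ and $f$ nonconstant and squarefree, $\{x^nz=f(y)+x\}$ is $\AA^1$-weakly equivalent to the mapping cone of $f:\AA^d\setminus\{f=0\}\to\GG_m$.
\end{theorem}

Condition (4) of Theorem \ref{thm:main} is local on the base, so one might expect it to make $\rho$ an equivalence over every open subset. This is false even for the Russell cubic.

\begin{theorem}\label{thm:nonlocal}
Let $\rho:\X(s,R)\to\AA^1$ be a Koras-Russell fiber bundle and let $\emptyset\ne U\subsetneq\AA^1$ be open. Then $\rho^{-1}(U)\to U$ is an $\AA^1$-weak equivalence if and only if it has no singular fiber.
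\end{theorem}

Hypotheses (a)--(c) are used only in Proposition \ref{prop:ring}. We have not been able to remove them in general.

\begin{question}
Is every Koras-Russell fibration with trivial motive $\AA^1$-simply connected?
\end{question}

\subsection*{Relation to other works}
Hoyois, Krishna and {\O}stv{\ae}r proved that Koras-Russell $3$-folds of the first and second kind are stably $\AA^1$-contractible \cite{HKO}. Dubouloz and Fasel removed the suspensions for the first kind \cite{DF}. Particular higher dimensional and relative families were then constructed in \cite{DG}, \cite{Gh} and \cite{DMO}.

The closest general result is due to Asok, Dubouloz and {\O}stv{\ae}r. They identify the total space of a \emph{smooth} pointed family over $\AA^1$, contractible away from $0$, with the $\PP^1$-suspension of its zero fiber \cite[Theorem 3.2.1]{ADO}; see also \cite[Proposition 2.1.8]{ADWW}. Lemma \ref{lem:null} and Theorem \ref{thm:type} adapt this idea to singular fibers. They also show that two $\PP^1$-suspensions make a $\ZZ$-acyclic smooth complex surface contractible \cite[Theorem 6]{ADO}. Corollary \ref{cor:one} lowers this to one suspension, which is optimal, so Theorem \ref{thm:main} gives more even for smooth families.

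We rely on Bachmann's conservativity theorems \cite{B18}, \cite{B23}. They say nothing about a nonabelian fundamental group, and the main work here is to show that this group vanishes. The use of $\GG_m$-actions to compare a cyclic cover with its base, in Lemma \ref{lem:cyclic}, follows an idea found in \cite{HKO} and \cite{Sy}.

\subsection*{Outline}
Section \ref{sec:back} collects the results we cite and proves two lemmas on contractions of sheaves. Section \ref{sec:stable} contains the calculations of motives. The theorems are proved in Section \ref{sec:unstable}.

For $G=\pi_1^{\AA^1}(\X)$ we form the group ring $\Lambda$ of $G$ in homotopy modules with transfers. The monodromy of the universal cover around the special fibers is a $1$-cochain in the Rost complex of $\Lambda$, and it satisfies the cocycle condition at unibranch points. From this we deduce that the augmentation ideal of $\Lambda$ is generated by finitely many constants of negative degree. A Nakayama argument shows that the ideal is zero, and a commutator argument then gives $G=1$.

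Schemes are separated and of finite type over $F$, and varieties are integral. Sheaves and torsors are taken in the Nisnevich topology on smooth $F$-schemes unless we say otherwise. A subscript $U$ denotes restriction over $U\subset\AA^1$.

\section{Background in $\AA^1$-homotopy theory and motives}\label{sec:back}

\subsection{Strongly $\AA^1$-invariant sheaves}
A sheaf of groups $G$ is \emph{strongly invariant} if $BG$ is $\AA^1$-local. A sheaf of abelian groups $A$ is \emph{strictly invariant} if every $K(A,n)$ is $\AA^1$-local. We use these results of Morel \cite[Chapters 5--7]{Mo12}.
\begin{itemize}
\item The sheaf $\pi_1^{\AA^1}$ of a pointed space is strongly invariant, and the higher homotopy sheaves are strictly invariant. An abelian strongly invariant sheaf is strictly invariant.
\item If $\Y$ is pointed and $\AA^1$-connected and $G$ is strongly invariant, then $[\Y,BG]_*=\Hom(\pi_1^{\AA^1}\Y,G)$.
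\item Removing a closed subset of codimension at least two from a smooth scheme does not change the sections of a strongly invariant sheaf.
\end{itemize}
We also use \cite[Lemma 2.2.10]{AWW}, which reads as follows.

\begin{lemma}\label{lem:local}
In a fiber sequence of pointed simplicial sheaves with connected $\AA^1$-local base and $\AA^1$-local fiber, the total space is $\AA^1$-local.
\end{lemma}

For smooth $Y$ put $G^Y=G(-\times Y)$. Let $G_{-n}$ be the sheaf of pointed maps $\GG_m^{\wedge n}\to G$, and let $Z(G)$ be the center. If $G$ is strongly invariant, so are these three sheaves, because each is the fundamental group of a mapping space into $BG$. So is $G/Z(G)$, by Lemma \ref{lem:local} applied to $BG\to B(G/Z(G))\to K(Z(G),2)$; compare \cite[\S3.1]{AFH}.

\begin{lemma}\label{lem:abelian}
If $G$ is strongly invariant, then $G_{-2}$ is abelian, hence strictly invariant.
\end{lemma}
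\begin{proof}
The free strongly invariant sheaf on $\GG_m^{\wedge2}$ is $\pi_1^{\AA^1}(\AA^2\setminus0)=\mathbf K_2^{MW}$ \cite[\S7.2]{Mo12}. So a pointed map $\phi$ from $\GG_m^{\wedge2}$ to a strongly invariant sheaf factors through the symbol $(u,v)\mapsto[u][v]$. We have $[u][u]=[u][-1]$. Also $[-1][-1]=0$, as $F$ is algebraically closed. Hence $\phi(u,u)=\phi(u,-1)$ and $\phi(-1,-1)=1$.

For $a,b\in G_{-2}(Y)$, the commutator $[a(u_1,u_2),b(v_1,v_2)]$ is pointed in each of its four variables. Apply the first identity to the pair $(u_1,v_1)$ and then to $(u_2,v_2)$, treating the other variables as parameters. This gives
\[
[a(u_1,u_2),b(u_1,u_2)]=[a(u_1,u_2),b(-1,-1)]=1.\qedhere
\]
\end{proof}

\subsection{Homotopy modules with transfers}\label{sub:modules}
By a \emph{module} we mean an object $N=(N_m)_{m\in\ZZ}$ of the heart of the homotopy $t$-structure on $DM(F)$. Modules form an abelian tensor category with unit $\mathbf K^M_*$, and each sheaf $N_m$ is strictly invariant. Evaluation at a field is exact. By \cite{De}, this category is equivalent to that of Rost's cycle modules \cite{Ro}, and for smooth $Y$ the groups $H^*(Y,N_m)$ are computed by the Rost complex
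\[
C^p(Y,N_m)=\bigoplus_{\xi\in Y^{(p)}}N_{m-p}(F(\xi)).
\]
Its differential $\mathrm d$ is given by normalizing $\overline{\{\xi\}}$, taking residues $\partial$, and applying transfers. For $V=\AA^1_w\setminus\{b_1,\dots,b_r\}$ we have $M(V)=\ZZ\oplus\ZZ(1)[1]^r$, and so
\begin{equation}\label{eq:line}
N_m(Y\times V)=N_m(Y)\oplus\bigoplus_i\{w-b_i\}N_{m-1}(Y).
\end{equation}

For a sheaf of sets $S$, let $h(S)$ be the zeroth homology module of its motive. Then $\Hom(h(S),N)=\Hom(S,N_0)$ and $h(S\times S')=h(S)\otimes h(S')$. For $m\geq0$, the group $h(S)_m(F)$ is generated by zero-cycles on schemes $Y\times\GG_m^m$, with $Y$ smooth and mapping to $S$. Since $F$ is algebraically closed, this gives
\begin{equation}\label{eq:symbols}
h(S)_m(F)=K^M_m(F)\cdot h(S)_0(F)\qquad(m\ge0).
\end{equation}
For pointed $S$ we write $\widetilde h(S)$ for the kernel of $h(S)\to\mathbf K^M_*$.

\subsection{Conservativity}
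Let $\Sigma^\infty$ denote $\PP^1$-stabilization and $\Sigma_s$ simplicial suspension. The following statements are taken from \cite{B18} and from \cite[Theorems 1.1 and 1.3]{B23}, specialized to our field.

\begin{theorem}[Bachmann]\label{thm:B}
Let $\Y$ be a pointed motivic space over $F$, and put $P_*=\underline\pi_0(\Sigma^\infty\Y)_*$.
\begin{itemize}
\item[(i)] If $\Y$ is a smooth variety with $M(\Y)=\ZZ$, then $\Sigma^\infty\Y=0$.
\item[(ii)] The zeroth homology module of the reduced motive of $\Y$ is $P_*/\eta$.
\item[(iii)] Suppose $\Y$ is $\AA^1$-simply connected and lies in the subcategory generated under homotopy colimits by the spaces $Y_+\wedge\GG_m$ with $Y$ smooth. If $\Sigma^\infty\Y=0$, then $\Y\we\ast$.
\item[(iv)] The map $\pi_0^{\AA^1}(\Omega^3_{\PP^1}\Sigma^3_{\PP^1}\Y)\to P_0$ is an isomorphism.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:maps}
Let $S$ be a sheaf of pointed sets with $\widetilde h(S)=0$, and let $A$ be strictly invariant. Then every pointed map $S\to A_{-3}$ is trivial.
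\end{lemma}
\begin{proof}
We argue as in \cite[\S4]{B18}. Put $P_*=\underline\pi_0(\Sigma^\infty S)_*$ and let $L/F$ be a finitely generated field. Since $\Sigma^\infty S$ is effective, for $m\ge1$ the group $P_m(L)$ is generated by the transfers of $K^{MW}_m(L')\cdot P_0(L')$, where $L'/L$ is finite \cite{Le}. By Theorem \ref{thm:B}(ii), $P_0(L)=\eta^mP_m(L)$. Now $\eta^mK_m^{MW}(L')$ is the $m$th power of the fundamental ideal of $GW(L')$, which vanishes for $m>\operatorname{trdeg}(L/F)$. Hence $P_0=0$. A pointed map $S\to A_{-3}=\Omega^3_{\PP^1}K(A,3)$ factors through $P_0$ by Theorem \ref{thm:B}(iv).
\end{proof}

\section{Motivic calculations and stable $\AA^1$-contractibility}\label{sec:stable}

\subsection{Motivic cells}
For localization, flat pullback and duality for $M^c$ see \cite[Lectures 16 and 20]{MVW}. If $E$ has pure dimension $m$, then $\Hom(\ZZ(m)[2m],M^c(E))=\mathrm{CH}_m(E)$. So a motivic cell is irreducible and generically reduced, and it is integral if it is a divisor in a smooth variety. A smooth variety is a motivic cell if and only if its motive is $\ZZ$, by duality. Moreover $E\times\AA^1$ is a motivic cell if and only if $E$ is.

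\begin{lemma}\label{lem:fibers}
Let $\rho:Y\to\AA^1$ be flat of pure relative dimension $m$. Suppose $\rho$ is smooth over a dense open $U$ and induces $M(Y_U)\cong M(U)$. Then $Y$ is a motivic cell if and only if $\rho^{-1}(a)$ is one for every $a\notin U$. The same holds with $\ZZ[1/e]$-coefficients.
\end{lemma}
\begin{proof}
Flat pullback maps the localization triangle of $U\subset\AA^1$, twisted by $(m)[2m]$, to that of $Y_U\subset Y$. On the open parts it is dual to $M(Y_U)\to M(U)$, so it is an isomorphism. On the other two terms it is the fundamental class of $Y$, and the direct sum of the fundamental classes of the fibers $\rho^{-1}(a)$.
\end{proof}

Let $\rho:\X\to\AA^1$ be a Koras-Russell fibration. By generic smoothness and continuity of motivic homotopy categories \cite[Appendix C]{Ho}, the map $\X_U\to U$ is smooth and an $\AA^1$-weak equivalence for every sufficiently small dense open $U$. We call such a $U$ \emph{good}. Any given closed point can be removed from $U$, so Lemma \ref{lem:fibers} gives:

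\begin{corollary}\label{cor:34}
Conditions (3) and (4) of Theorem \ref{thm:main} are equivalent for every Koras-Russell fibration.
\end{corollary}

\subsection{Surfaces as fibers}
\begin{lemma}\label{lem:tame}
Let $C$ be an affine variety of dimension at most two which is a motivic cell. Then $C\times\AA^r$ is tame for every $r\ge0$.
\end{lemma}
\begin{proof}
Only the case of a surface needs proof, and it suffices to show that its multibranch curves are rational. We use \'etale cohomology. Let $\nu:\widetilde C\to C$ be the normalization and put $\mathcal K=\nu_*\QQ_\ell/\QQ_\ell$. As $\widetilde C$ is normal, $H^1_c(\widetilde C)$ injects into the intersection cohomology group $IH^1_c(\widetilde C)$, which is zero by Artin vanishing. As $C$ is a motivic cell, $H^2_c(C)=0$. Hence $H^1_c(C,\mathcal K)=0$.

Let $\pi_i:S_i\to C$ be the normalizations of the multibranch curves. Choose dense open immersions $j_i:S_i'\to S_i$ such that $j_i^*\pi_i^*\mathcal K$ is lisse, of rank $r_i\geq1$, and put $\mathcal F_i=j_{i*}j_i^*\pi_i^*\mathcal K$. The map $\mathcal K\to\bigoplus\pi_{i*}\mathcal F_i$ has kernel and cokernel of finite support, so it is surjective on $H^1_c$. Thus $H^1_c(S_i,\mathcal F_i)=0$. All stalks of $\mathcal F_i$ have rank at most $r_i$, and therefore
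\[
0\le\chi_c(S_i,\mathcal F_i)\le r_i\chi(S_i).
\]
A smooth affine curve with nonnegative Euler characteristic is rational.
\end{proof}

\begin{prop}\label{prop:three}
Let $\rho:\X\to\AA^1$ be as in Theorem \ref{thm:three}. Then $\rho$ is a Koras-Russell fibration, and if $\X(\CC)$ is $\ZZ$-acyclic then $M(\X)=\ZZ$.
\end{prop}
\begin{proof}
By \cite{KZ}, we have $\X_U\cong U\times\AA^2_{y,t}$ over some dense open $U$. Suppose $\X(\CC)$ is acyclic. Then $H^*(\AA^1,U)\to H^*(\X,\X_U)$ is an isomorphism, and it respects the decompositions indexed by $a\notin U$. Fix such an $a$ and put $E=\rho^{-1}(a)$. By duality, the Borel-Moore homology $H^{BM}_*(E)$ is $\ZZ$ in degree $4$, generated by the fundamental cycle, and zero otherwise. In particular $E$ is integral. We must show that $E$ is a motivic cell.

For some nonzero polynomial $q$, the derivation $q(x)\,\partial/\partial t$ preserves $\mathcal O(\X)$. Divide it by the largest power of $x-a$ for which this remains true. The result induces a nonzero locally nilpotent derivation of $\mathcal O(E)$. So $E$ has a principal open subset $E'\cong C\times\AA^1$ with $C$ a smooth affine curve. Put $\Gamma=E\setminus E'$. The boundary maps $H_i^{BM}(E')\to H_{i-1}^{BM}(\Gamma)$ are isomorphisms for $i\le3$.

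The case $i=2$ gives $H_1^{BM}(\Gamma)=0$. Hence the affine curve $\Gamma$ is a disjoint union of, say, $r$ curves with bijective normalization $\AA^1$. The case $i=3$ shows that the mixed Hodge structure $H^1(C)$ has rank $r$ and is pure of weight two. So $C$ is a line with $r$ punctures. The boundary map $M^c(E')\to M^c(\Gamma)[1]$ therefore has the form
\[
\ZZ(2)[4]\oplus\ZZ(1)[3]^r\longrightarrow\ZZ(1)[3]^r.
\]
On the second summand it is an integer matrix, which is invertible by the case $i=3$. Thus $M^c(E)\cong\ZZ(2)[4]$. The fundamental class generates $\mathrm{CH}_2(E)$, so it is an isomorphism.
\end{proof}

\subsection{Brieskorn-Pham varieties}
\begin{lemma}\label{lem:cyclic}
If $\GG_m$ acts on an affine scheme $S$, then $M^c(S)\to M^c(S/\mu_e)$ is an isomorphism with $\ZZ[1/e]$-coefficients.
\end{lemma}
\begin{proof}
By localization along an invariant stratification, it suffices to treat a smooth $\GG_m$-variety $S$ on which $\mu_e$ acts through a free action of a quotient group $\mu$. An element $\zeta\in\mu_e$ acts on $M(S)$ through its class $[\zeta]:\ZZ\to M(\GG_m)$. The difference $[\zeta]-[1]\in\Hom(\ZZ,\ZZ(1)[1])=F^\times$ is killed by $e$. So after inverting $e$, the group $\mu$ acts trivially on $M(S)$, and by duality on $M^c(S)$. For the quotient map $q$, both $q_*q^*$ and $q^*q_*=\sum_{\zeta\in\mu}\zeta_*$ are then multiplication by $|\mu|$.
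\end{proof}

\begin{prop}\label{prop:BP}
For $d\geq3$, the variety $S=\{\sum y_i^{\alpha_i}=0\}\subset\AA^d$ is a motivic cell if and only if the graph condition of Theorem \ref{thm:BP} holds.
\end{prop}
\begin{proof}
Suppose $S$ is a motivic cell. Then it has the compactly supported \'etale cohomology of $\AA^{d-1}$ with all finite coefficients, and so does the complex variety with the same equation. That variety is the open cone on its link, so the link is an integral homology sphere. By Brieskorn's theorem this is equivalent to the graph condition \cite[Satz 1]{Br}, \cite[Chapter 3, \S4]{Di}.

For the converse, let $\GG_m$ act on $y_i$ with weight $\operatorname{lcm}(\alpha_1,\dots,\alpha_d)/\alpha_i$. Suppose the vertex $1$ is isolated. Then $\mu_{\alpha_1}$ acts faithfully on $y_1$ and fixes the other variables. The quotient map $S\to\AA^{d-1}$ is finite flat of degree $\alpha_1$. By Lemma \ref{lem:cyclic}, $S$ is a motivic cell after inverting $\alpha_1$. The cone of the fundamental class is a compact motive, so it now suffices to prove the same after inverting some integer prime to $\alpha_1$. If $K$ is a single vertex, we repeat the argument with that vertex.

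Otherwise $\alpha_i=2b_i$ for $i\in K$, the $b_i$ are pairwise coprime, and all other exponents are prime to $2b$, where $b=\prod b_i$. The subgroup $\mu_{b_i}$ acts faithfully on $y_i$ and fixes the other variables. Thus $S\to S/\mu_b$ is finite flat of degree $b$. After a linear change of coordinates,
\[
S/\mu_b=\Big\{u_1v_1+\dots+u_rv_r+w^2+\sum_{j\notin K}y_j^{\alpha_j}=0\Big\},\qquad |K|=2r+1.
\]
Lemma \ref{lem:fibers}, applied successively to the functions $u_1,\dots,u_r$, allows us to delete the terms $u_iv_i$ together with their variables. In the equation that remains, the exponent $2$ is an isolated vertex. So $S$ is a motivic cell after inverting $2b$, which is prime to $\alpha_1$.
\end{proof}

\section{Unstable $\AA^1$-contractibility}\label{sec:unstable}

\subsection{Koras-Russell fibrations after simplicial suspension}
Let $\rho:\X\to\AA^1$ be a Koras-Russell fibration. Fix a good open set $U$ and a base point in $\X_U(F)$.

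Suppose that for each $a\notin U$ the fiber $\rho^{-1}(a)$ has a smooth point. Through this point choose a smooth locally closed curve which is \'etale over $\AA^1$ and otherwise contained in $\X_U$. Let $B$ be the disjoint union of these curves, and form the homotopy pushout
\[
\mathcal K:=\X_U\sqcup^h_{B_U}B.
\]

\begin{lemma}\label{lem:null}
The space $\mathcal K$ is $\AA^1$-contractible, and $\X_U\to\X$ factors through it. Consequently $\X$ is a retract of $\X/\X_U$ in the pointed $\AA^1$-homotopy category, and $\X$ is $\AA^1$-connected.
\end{lemma}
\begin{proof}
We have $\mathcal K\we U\sqcup^h_{B_U}B\we\AA^1$ by Nisnevich excision. The factorization is clear. It gives a retraction of the map $\X\to\X\sqcup^h_{\X_U}\mathcal K\we\X/\X_U$. The quotient of a smooth variety by a dense open subset is $\AA^1$-connected \cite[Lemma 6.1.4]{Mo05}.
\end{proof}

\begin{prop}\label{prop:susp}
If $M(\X)=\ZZ$, then $\X$ is $\AA^1$-connected and $\Sigma_s\X\we\ast$.
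\end{prop}
\begin{proof}
The closed fibers are integral by Corollary \ref{cor:34}, so Lemma \ref{lem:null} applies. In particular $\Sigma_s\X$ is $\AA^1$-simply connected. Choose open sets $\X_U=X_0\subset\dots\subset X_r=\X$ such that each $X_{i+1}\setminus X_i$ is smooth with trivial normal bundle. By homotopy purity \cite[\S3, Theorem 2.23]{MV}, $X_{i+1}/X_i$ is a $\GG_m$-suspension. The space $\Sigma_s(X_{i+1}/X_0)$ is the cofiber of a map $X_{i+1}/X_i\to\Sigma_s(X_i/X_0)$. By induction, $\Sigma_s(\X/\X_U)$ lies in the subcategory of Theorem \ref{thm:B}(iii). So does its retract $\Sigma_s\X$. Now apply Theorem \ref{thm:B}(i) and (iii).
\end{proof}

\subsection{The homotopy type of $\X(s,R)$}
\begin{proof}[Proof of Theorem \ref{thm:type}]
Write $\X=\X(s,R)$ and embed $H$ in $\X$ by $z=0$. The Jacobian criterion for $\X$ shows that $H$ contains each $C_a$. It also shows that if $C_a$ has a singular point, then $a$ is a multiple root of $s$ and $\partial R/\partial x\ne0$ at that point. Since $\X_U=U\times\AA^d$, it suffices to prove that
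\begin{equation}\label{eq:push}
\X_U\sqcup^h_{H_U}H\longrightarrow\X
\end{equation}
is an $\AA^1$-weak equivalence.

Choose the curves making up $B$ inside $H$. Then $\mathcal K$ maps to both sides of \eqref{eq:push}. Collapsing it identifies the two sides with the cofibers of $B/B_U\to H/H_U$ and $B/B_U\to\X/\X_U$. So it suffices to show that $H/H_U\to\X/\X_U$ is an equivalence.

For an open subset $\Omega\subset\coprod C_a$ put $H_\Omega=H_U\cup\Omega$ and $\X_\Omega=\X_U\cup(\Omega\times\AA^1)$. We show that $H_\Omega/H_U\to\X_\Omega/\X_U$ is always an equivalence. By Mayer-Vietoris there are two cases to treat. If $\Omega$ is smooth, homotopy purity identifies the map with the equivalence $\PP^1\wedge\Omega_+\to\PP^1\wedge(\Omega\times\AA^1)_+$.

In the other case, after a translation, $\Omega\subset C_0\cap\{\partial R/\partial x\neq0\}$ and $x^2$ divides $s$. On $\X$ we have $R(0,y)=xw$ for a function $w$ which restricts to $-\partial R/\partial x$ on $\{x=0\}$. Put $D=\AA^d_y\setminus(C_0\setminus\Omega)$, with closed immersion $i:\Omega\to D$. Let $X'\subset\X_\Omega$ be the open set where $y\in D$ and both $w$ and $\partial(sz-R)/\partial x$ are invertible, and put $H'=H\cap X'$. Then $X'$ and $H'$ are smooth over $D$, and their restrictions to $\Omega$ are $\Omega\times\AA^1$ and $\Omega$. By excision and the localization theorem \cite[\S3, Theorem 2.21]{MV}, our map is obtained from the map
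\[
i_*(\Omega_+)\longrightarrow i_*((\Omega\times\AA^1)_+)
\]
of pointed motivic spaces over $D$ by forgetting the base. It is therefore an equivalence.

For the last assertion of the theorem, note that $H=\{x=-f(y)\}\cong\AA^d$ and $U=\GG_m$.
\end{proof}

\subsection{The group ring of the $\AA^1$-fundamental group}
Until the end of the proof of Proposition \ref{prop:trivial}, let $\rho:\X\to\AA^1$ be a Koras-Russell fibration with $M(\X)=\ZZ$. Put $G=\pi_1^{\AA^1}(\X)$ and $E=\X\setminus\X_U$. Thus $E$ is the disjoint union of the integral fibers $E_a$ for $a\notin U$. Proposition \ref{prop:susp} gives
\begin{equation}\label{eq:perfect}
\Hom(G,A)=H^1(\X,A)=0\quad\text{for every strictly invariant sheaf }A.
\end{equation}

The module $\Lambda=h(G)$ is an associative algebra, and $I=\widetilde h(G)$ is a two-sided ideal. Milnor symbols commute with homogeneous sections of $\Lambda$ up to sign. We use the same letter for a section of $G$ and its image in $\Lambda_0$. The map $g\mapsto g-1$ generates $I$, and it is a homomorphism $G\to(I/I^2)_0$. So $I=I^2$ by \eqref{eq:perfect}.

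Call a left ideal $J\subset\Lambda$ \emph{small} if $J=\sum_{i=1}^r\Lambda c_i$ for finitely many constants $c_i\in\Lambda_{-d_i}(F)$ with $d_i\ge1$. Milnor $K$-theory vanishes in negative degrees, so a small ideal is contained in $I$.

\begin{lemma}\label{lem:nakayama}
If $I$ is small, then $I=0$.
\end{lemma}
\begin{proof}
Write $I=\sum\Lambda c_i$ as above and choose $k>\max d_i$. Since $I$ is two-sided and idempotent, $I=I^k=\sum\Lambda c_{j_1}\cdots c_{j_k}$. Evaluation at $F$ is exact, so each $c_i$ is a finite sum of terms $\lambda c_{j_1}\cdots c_{j_k}$ with $\lambda\in\Lambda_m(F)$ and $m\ge k-d_i>0$. By \eqref{eq:symbols}, there are finitely many $u_1,\dots,u_l\in F^\times$ such that all these $\lambda$ lie in $\sum_j\{u_j\}\Lambda_*(F)$. Hence $I=\sum_j\{u_j\}I$. The symbols $\{u_j\}$ anticommute, and $\{u_j,u_j\}=\{u_j,-1\}=0$ because $u_j$ is a square. Iterating the last equality for $I$ a total of $l+1$ times gives $I=0$.
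\end{proof}

Let $P$ be the right $G$-torsor on $\X$ classified by the canonical map $\X\to BG$. By Lemma \ref{lem:null}, it has a section $\sigma$ over $\X_U$, which we choose compatibly with the base point. For a left ideal $J$, the group $G$ acts on $(\Lambda/J)_0$ by left multiplication. The associated sheaf $P\times^G(\Lambda/J)_0$ has the section $e_J=[\sigma,1]$ over $\X_U$.

\begin{lemma}\label{lem:extend}
If $e_J$ extends to $\X$, then $I\subset J$.
\end{lemma}
\begin{proof}
Let $\mathcal E\to BG$ be the homotopy orbit space of $(\Lambda/J)_0$, pointed by $1$. It is $\AA^1$-local by Lemma \ref{lem:local}, and its fundamental group is the stabilizer of $1$. An extension of $e_J$ is a pointed lift of $\X\to BG$ to $\mathcal E$. So the identity of $G$ factors through this stabilizer. This means that $g-1$ lies in $J$ for every section $g$ of $G$.
\end{proof}

\begin{prop}\label{prop:ring}
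Under any of the hypotheses (a)--(c) of Theorem \ref{thm:main}, we have $I=0$.
\end{prop}
\begin{proof}
By the last two lemmas it suffices to find a small $J$ such that $e_J$ extends to $\X$. As $M(\X)=\ZZ$, hypothesis (b) implies (a) by Corollary \ref{cor:34} and Lemma \ref{lem:tame}. We treat (a) in three steps and then turn to (c).

\emph{Step 1: the monodromy cochain.}
Let $\mathcal O$ be the henselization of $\X$ at the generic point of $E_a$, with fraction field $L$ and uniformizer $\pi=x-a$. The kernel of the residue $\partial:\Lambda_*(L)\to\Lambda_{*-1}(F(E_a))$ is the subring $\Lambda_*(\mathcal O)$. The ring $\mathcal O$ contains a coefficient field, so each $r\in\Lambda_*(L)$ can be written as $r_0+\{\pi\}r_1$ with $r_0,r_1\in\Lambda_*(\mathcal O)$. Denote restriction to the closed point by a bar. Then
\[
\partial r=\bar r_1,\qquad \spe(r):=\partial(\{-\pi\}r)=\bar r_0.
\]
Since $\{\pi\}^2=\{\pi\}\{-1\}$, the map $\spe$ is a ring homomorphism. Moreover $\partial(\gamma r)=\bar\gamma\,\partial r$ for $\gamma\in\Lambda_0(\mathcal O)$.

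Choose a section $\tau$ of $P$ over $\mathcal O$ and write $\sigma=\tau g$ with $g\in G(L)$. Define
\begin{equation}\label{eq:theta}
\theta_a:=\spe(g^{-1})\cdot\partial g\in\Lambda_{-1}(F(E_a)).
\end{equation}
Another choice of $\tau$ replaces $g$ by $\gamma g$ with $\gamma\in G(\mathcal O)$, and this does not change $\theta_a$. It follows that \eqref{eq:theta} also computes the pullback of $\theta_a$ to any \'etale $V\to\X$ on which $P$ is trivialized; there $g\in G(V_U)$. We regard $\theta=(\theta_a)$ as an element of $C^1(\X,\Lambda_0)$.

Suppose a left ideal $J$ contains every $\theta_a$. On such a $V$, the section $e_J$ is the class of $g$. Its residues $\partial g=\spe(g)\theta_a$ vanish modulo $J$, so it extends uniquely to $V$. These extensions glue. It thus suffices to find a small ideal containing every $\theta_a$.

\emph{Step 2: $\mathrm d\theta$ is supported on the multibranch divisors.}
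Let $\xi$ be the generic point of a prime divisor of $E_a$ which is not multibranch. In characteristic zero this means that the normalization of $E_a$ has a single point $\tilde\xi$ over $\xi$, with the same residue field. Choose a Nisnevich neighborhood $V$ of $\xi$ in $\X$ on which $P$ is trivial and in which the preimage $E_V$ of $E$ is irreducible. For a $1$-cochain supported on $E_V$, the component of its differential at $\xi$ is its residue at $\tilde\xi$.

The elements $g$ and $\{-\pi\}g^{-1}$ are unramified on $V_U$. Hence the two factors in \eqref{eq:theta} are coboundaries on $V$:
\[
\partial g=\mathrm d(g),\qquad\spe(g^{-1})=\mathrm d(\{-\pi\}g^{-1}).
\]
Since $\mathrm d^2=0$, both factors are unramified at $\tilde\xi$. Unramified elements form a subring, so $\theta_a$ is unramified at $\tilde\xi$. Thus $(\mathrm d\theta)_\xi=0$.

\emph{Step 3: finitely many constants.}
For a multibranch divisor $\Delta$, choose an open subset $\Delta^\circ$ as in the definition of tameness. By Step 2 and $\mathrm d^2\theta=0$, the component of $\mathrm d\theta$ along $\Delta$ lies in $\Lambda_{-2}(\Delta^\circ)$. By \eqref{eq:line}, it is a finite sum of products of Milnor symbols with constants in $\Lambda_{\le-2}(F)$. Let $J'$ be the small ideal generated by these constants for all $\Delta$, and put $N=\Lambda/J'$.

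The image of $\theta$ in $C^1(\X,N_0)$ is a cocycle. By \eqref{eq:perfect} it equals $\mathrm dr$ for some $r$. As $\theta$ is supported on $E$, we have $r\in N_0(\X_U)=N_0(U)$. By \eqref{eq:line}, $r=c+\sum_a\{x-a\}c_a$ with $c\in N_0(F)$ and $c_a\in N_{-1}(F)$. So the image of $\theta_a$ is $c_a$. Adjoining lifts of the $c_a$ to $J'$ gives the required small ideal.

\emph{Case (c).}
Here $U=\GG_m$ and $H\cong\AA^d$. The fiber $E_0$ is integral, so Theorem \ref{thm:type} applies. Together with $M(\X)=\ZZ$, it shows that $x:H_U\to\GG_m$ induces an isomorphism of motives. The torsor $P$ has a section $\tau$ over the affine space $H$. Write $\sigma=\tau g$ on $H_U$. By \eqref{eq:line}, $g=c_0+\{x\}c_1$ in $\Lambda_0(H_U)$, with $c_0\in\Lambda_0(F)$ and $c_1\in\Lambda_{-1}(F)$. For $J=\Lambda c_1$, the restriction of $e_J$ to $H_U$ therefore extends to $H$. Sections of $P\times^G(\Lambda/J)_0$ are lifts along the map $\mathcal E\to BG$ of $\AA^1$-local spaces from Lemma \ref{lem:extend}. Since \eqref{eq:push} is an $\AA^1$-weak equivalence, $e_J$ extends to $\X$.
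\end{proof}

\subsection{$\AA^1$-contractibility of Koras-Russell fibrations}
\begin{prop}\label{prop:trivial}
If $I=0$, then $G=1$.
\end{prop}
\begin{proof}
Let $W$ be the smooth locus of $E$ and put $X_1=\X_U\cup W$. Homotopy purity and the retraction of Lemma \ref{lem:null} give maps
\[
\Sigma_s(\GG_m\wedge W_+)\we X_1/\X_U\to\X/\X_U\to\X,
\]
and hence an element $\mu\in G_{-1}(W)$. We claim that a homomorphism from $G$ to a strongly invariant sheaf $G'$ is determined by the image of $\mu$. Indeed, evaluation at $\mu$ is the composite
\[
\Hom(G,G')=[\X,BG']_*\to[\X/\X_U,BG']_*\to[X_1/\X_U,BG']_*=G'_{-1}(W).
\]
The first arrow is split injective. The middle set classifies $G'$-torsors on $\X$ with a section over $\X_U$. The complement of $X_1$ has codimension at least two, so an isomorphism of two such torsors over $X_1$ extends uniquely to $\X$. So the second arrow is injective as well, which proves the claim.

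Next let $c\in G_{-5}(Y)$ for a smooth $Y$. The assignment $g\mapsto[g,c]$ is a pointed map $G\to((G_{-2})^Y)_{-3}$. It is trivial by Lemmas \ref{lem:abelian} and \ref{lem:maps}, since $\widetilde h(G)=I=0$. So $c$ is a central section of $G$ over $Y\times\GG_m^5$.

The strongly invariant sheaf $\overline G=G/Z(G)$ has trivial center, by the argument of Gr\"un's lemma. Namely, if $\gamma\in G(Y)$ is central modulo $Z(G)$, then $g\mapsto[\gamma,g]$ is a homomorphism $G\to Z(G)^Y$, and it is trivial by \eqref{eq:perfect}.

Define iterated commutators in independent variables by $\mu_1=\mu$ and $\mu_{j+1}=[\mu_j,\mu]\in G_{-j-1}(W^{j+1})$. We have shown that $\mu_5$ is trivial in $\overline G$. Suppose $\mu_{j+1}$ is trivial in $\overline G$, and put $Y=(W\times\GG_m)^j$. The two homomorphisms $G\to\overline G^{\,Y}$ given by $g\mapsto g$ and $g\mapsto\mu_jg\mu_j^{-1}$ agree on $\mu$, so they are equal. Thus $\mu_j$ is central in $\overline G$, hence trivial there. By descending induction $\mu$ is trivial in $\overline G$. The claim now shows that $G\to\overline G$ is trivial. So $G$ is abelian, and $G=1$ by \eqref{eq:perfect}.
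\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2), and (2) implies (3) because the Tate motive is invertible. Corollary \ref{cor:34} and Proposition \ref{prop:susp} now give the last assertion of the theorem, since $\PP^1\we S^1\wedge\GG_m$.

Assume (3) and one of (a)--(c). Then $\X$ is $\AA^1$-simply connected by Propositions \ref{prop:ring} and \ref{prop:trivial}. A first nonzero homotopy sheaf $A=\pi_n^{\AA^1}(\X)$, $n\ge2$, would give a nonzero class in $[\X,K(A,n)]_*=[\Sigma_s\X,K(A,n+1)]_*$. This contradicts $\Sigma_s\X\we\ast$. So all homotopy sheaves vanish and $\X\we\ast$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:three} and \ref{thm:BP}]
An $\AA^1$-contractible smooth complex variety is contractible, by complex realization. The other implication of Theorem \ref{thm:three} follows from Proposition \ref{prop:three} and Theorem \ref{thm:main}(b).

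The projection of \eqref{eq:BP} to $\AA^1_x$ is a trivial $\AA^d$-bundle over $\GG_m$. Its zero fiber is the normal variety $\{\sum y_i^{\alpha_i}=0\}\times\AA^1$. So Theorem \ref{thm:BP} follows from Proposition \ref{prop:BP} and Theorem \ref{thm:main}(a).
\end{proof}

\begin{corollary}\label{cor:examples}
Every Koras-Russell fiber bundle is $\AA^1$-contractible. So is every iterated Koras-Russell $3$-fold
\[
\{x^{n_1}z=(x^{n_2}y+z^m)^{\alpha_1}+t^{\alpha_2}+xp(x,x^{n_2}y+z^m,t)\},
\]
where $m,n_i,\alpha_i\ge2$, $\gcd(m\alpha_1,\alpha_2)=1$ and $p(0,0,0)\ne0$.
\end{corollary}
\begin{proof}
In both cases $x$ has generic fiber $\AA^2$. Each closed fiber is $C\times\AA^1$ for an integral curve $C$ with bijective normalization $\AA^1\to C$. Such a fiber is unibranch, and it is a motivic cell by localization.
\end{proof}

\begin{corollary}\label{cor:one}
If $Y$ is a pointed smooth affine variety with $M(Y)=\ZZ$, then $\PP^1\wedge Y\we\ast$.
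\end{corollary}
\begin{proof}
Embed $Y$ in $\AA^m$. The deformation to the normal cone is a Koras-Russell fibration. Its zero fiber is a vector bundle over $Y$ and its other closed fibers are $\AA^m$. So it is $\AA^1$-contractible by Theorem \ref{thm:main}(a). It is $\AA^1$-weakly equivalent to $\PP^1\wedge Y$ by \cite[Theorem 3.2.1]{ADO}.
\end{proof}

\subsection{Koras-Russell fiber bundles over a punctured line}
\begin{proof}[Proof of Theorem \ref{thm:nonlocal}]
Write $\X=\X(s,R)$ and $(y,t)=(y_1,y_2)$. If no fiber over $U$ is singular, then $\X_U\to U$ is a trivial $\AA^2$-bundle \cite[\S4.1]{DPO}. Otherwise we may assume that $0\in U$ has a singular fiber. By the Lin-Zaidenberg theorem, as in loc.\ cit., we may take $R=y^\alpha+t^\beta+xp(x,y,t)$ with $\alpha,\beta\ge2$. Smoothness of $\X$ forces $x^2\mid s$ and $p(0,0,0)\neq0$.

Let $U'\to U$ be the ramified cover $x=w^\alpha$. For a smooth $U'$-scheme $T$ put $T_0=\{w=0\}\subset T$. Given a $U$-morphism $T\to\X_U$, we claim that the closed subset $T_{00}=\{y=t=0\}$ of $T_0$ is also open. Work in the complete local ring of $T$ at a closed point of $T_{00}$, which is factorial. There $y^\alpha+t^\beta$ is $w^\alpha$ times a unit. So for some unit multiple $\tilde w$ of $w$,
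\[
t^\beta=\prod_{\zeta\in\mu_\alpha}(\tilde w-\zeta y).
\]
If $w\nmid y$, the factors are pairwise coprime nonunits. Each is then a unit times a $\beta$th power, so it lies in the square of the maximal ideal. This is impossible, because their sum $\alpha\tilde w$ is a regular parameter. Hence $w$ divides $y$ and $t$, which proves the claim.

Both $T_{00}=\emptyset$ and $T_{00}=T_0$ occur with $T_0\neq\emptyset$. For the first, pull back the smooth locus of $\rho$ to $U'$. For the second, take the curve $v^\alpha+p(w^\alpha,wv,0)=0$, which is \'etale over $U'$ near $w=0$, and map it to $\X$ by $(x,y,t,z)=(w^\alpha,wv,0,0)$.

Let $Y$ be a smooth $F$-scheme with a morphism $\phi:Y\to U$. A \emph{marking} of $\phi$ assigns an open and closed subset of $T_0$ to each smooth $U'$-scheme $T$ with a $U$-morphism $T\to Y$, compatibly with pullback along $U'$-morphisms. Let $\mathcal G(Y)$ be the set of marked morphisms $Y\to U$. Open and closed subsets satisfy Nisnevich descent, so $\mathcal G$ is a sheaf. Since $U\ne\AA^1$, every morphism $Y\times\AA^1\to U$ factors through $Y$. Every open and closed subset of $T_0\times\AA^1$ comes from $T_0$. Hence $\mathcal G$ is $\AA^1$-invariant, and as a sheaf of sets it is $\AA^1$-local.

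The rule $T\mapsto T_{00}$ is a marking of $\rho:\X_U\to U$. If $\rho$ were an $\AA^1$-weak equivalence, this marking would be pulled back from a marking of the identity of $U$. The latter is determined by its value on $T=U'$, for which $T_0$ is a point. So $T_{00}$ would be always empty or always all of $T_0$, a contradiction.
\end{proof}

\end{document}
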